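\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\newcommand{\gb}{\bar g}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\,d}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DR}{DR_{\gb}}
\newcommand{\DRs}{DR_{\gb}^{*}}
\allowdisplaybreaks[2]
\title[Scalar-curvature rigidity of spherical domains]{$C^0$-Local
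Scalar-Curvature Rigidity of Spherical Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Omega\subset\mathbb S^n$, $n\geq3$, be a compact connected domain with
smooth boundary, and let $\bar g$ be the unit round metric. Consider the
metrics on $\Omega$ that induce the same boundary metric as $\bar g$ and have
scalar curvature and boundary mean curvature at least those of $\bar g$.
We prove that all such metrics sufficiently $C^0$-close to $\bar g$ are round
if and only if $\Omega$ lies in an open hemisphere.

The rigidity statement extends a theorem of Gong and Wei from caps to arbitrary
domains and from the $C^{2,\alpha}$ topology to the $C^0$ topology. Its proof
combines their linear inequality with a monotonicity formula for Ricci flow.
The converse extends the counterexamples of Brendle--Marques--Neves from the
hemisphere to every domain not contained in an open hemisphere.
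\end{abstract}
\maketitle

\section{Introduction}
By the positive mass theorem, a compactly supported change of metric cannot
raise the scalar curvature of Euclidean space. On the round sphere, the answer
depends on the region in which the metric may change. Min-Oo \cite{minoo}
conjectured that the hemisphere is rigid, and Brendle, Marques, and Neves
\cite{bmn} found counterexamples in every dimension $n\geq3$. Smaller geodesic
balls are rigid under perturbations that are small together with their second
derivatives \cite{bm,cmt,gw}. We remove the assumption on derivatives and
determine all smooth domains that are locally rigid.

Let $\gb$ be the metric of the unit sphere $\Sph^n\subset\R^{n+1}$, let $x$ be
the position vector, and put
\[
\lambda=x_{n+1},\qquad B(\delta)=\{\lambda\geq\cos\delta\}.
\]
A \emph{domain} is a compact connected $n$-dimensional submanifold
$\Omega\subset\Sph^n$ with smooth nonempty boundary $\Sigma$. We denote the
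induced metric and outward mean curvature of $\Sigma$ by $g^T$ and $H(g)$.
A $C^2$ metric $g$ on $\Omega$ is \emph{admissible} if
\begin{equation}\label{eq:admissible}
R(g)\geq n(n-1)\quad\hbox{in }\Omega,\qquad
g^T=\gb^T,\quad H(g)\geq H(\gb)\quad\hbox{on }\Sigma.
\end{equation}
It is \emph{trivial} if $g=\phi^*\gb$, where $\phi$ is a homeomorphism of
$\Sph^n$ that restricts to a $C^3$ embedding on $\Omega$ and to an orthogonal
map on each component of $\Sph^n\setminus\Omega$. For connected $\Sigma$, this
means that $g$ is the pullback of $\gb$ by a diffeomorphism of $\Omega$ fixing
$\Sigma$ pointwise. For disconnected $\Sigma$ the wider definition is needed,
since a hole in $\Omega$ can be moved without changing the boundary data.

Brendle and Marques \cite{bm} showed that admissible metrics on $B(\delta)$
near $\gb$ are trivial when $\cos\delta\geq2/\sqrt{n+3}$, and Cox, Miao, and
Tam \cite{cmt} enlarged this range. Gong and Wei \cite{gw} recently reached
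every $\delta<\pi/2$, for metrics close to $\gb$ in $C^{2,\alpha}$. Our main
result is the following classification.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $\Omega\subset\Sph^n$ be a domain.
\begin{enumerate}
\item[(i)] Suppose $\Omega\subset B(\delta)$ with $\delta<\pi/2$. There is
$\eps=\eps(n,\delta)>0$ such that every admissible metric $g$ with
\[
\norm{g-\gb}_{C^0(\Omega)}<\eps
\]
is trivial. If $g\in C^{k,\alpha}$, $k\geq2$, then
$\phi|_\Omega\in C^{k+1,\alpha}$.
\item[(ii)] Suppose that no open hemisphere contains $\Omega$. For all $p>n$
and $\eps>0$ there is a smooth metric $g$ on $\Sph^n$, equal to $\gb$ outside a
compact subset of the interior of $\Omega$, such that
\[
R(g)\geq n(n-1),\qquad R(g)\not\equiv n(n-1),\qquad
\norm{g-\gb}_{C^0}+\norm{g-\gb}_{W^{1,p}}<\eps.
\]
\end{enumerate}
In particular, $\Omega$ is locally rigid in the $C^0$ topology if and only if
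it lies in an open hemisphere.
\end{theorem}

Part (i) with $\Omega=B(\delta)$ contains \cite[Theorem~1.1]{gw}. It requires
no convexity of $\Sigma$ and no upper bound for the curvature of $g$. We deduce
it from a statement about continuous metrics.

\begin{theorem}\label{thm:continuous}
Let $n\geq3$ and $0<\delta<\pi/2$. There is $\eps'=\eps'(n,\delta)>0$ with the
following property. Let $g_0$ be a uniform limit of smooth metrics $g_j$ on
$\Sph^n$ such that
\begin{equation}\label{eq:approx}
g_j=\gb\quad\hbox{outside }B(\delta),\qquad
\liminf_{j\to\infty}\ \min_{\Sph^n}R(g_j)\geq n(n-1).
\end{equation}
If $\norm{g_0-\gb}_{C^0}<\eps'$, then $(\Sph^n,g_0)$ is isometric to the round
sphere as a metric space.
\end{theorem}

The smallness assumption cannot be dropped. Part (ii) for the hemisphere shows
that $\eps(n,\delta)$ must tend to zero as $\delta\uparrow\pi/2$. We do not
determine the optimal $\eps(n,\delta)$, nor the largest radius for which
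rigidity holds with no smallness assumption. Zhang and Zhao \cite{zhangzhao}
proved that this radius is positive, even for fill-ins of arbitrary topology.
Rigidity on larger regions is known within the conformal class \cite{hangwang}
and under the inequality $g\geq\gb$ \cite{hls,leetam}. Qing and Yuan
\cite{qingyuan} proved local rigidity of small balls in vacuum static spaces.

When $\Omega$ lies in no closed hemisphere, part (ii) is a first-order
phenomenon, in the spirit of Corvino's deformation theorem \cite{corvino} and
the conformal examples in \cite{hangwang,yuan}. The essential case is that of
a domain in a closed hemisphere that touches the equator, possibly at only two
antipodal points. To our knowledge, this borderline case had been settled only
for the hemisphere itself \cite{bmn}.

The proof in \cite{gw} expands the integral of $\lambda(R-n(n-1))$ in a
divergence-free gauge. Neither this gauge nor the required remainder estimates
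are available for a $C^0$-small perturbation. We therefore run Ricci flow for a
short time $\tau$. This way of treating $C^0$ metrics is due to Simon
\cite{simon}, Bamler \cite{bamler}, and Burkhardt-Guim \cite{bg}; see also
\cite{bgmass} for perturbations of Euclidean space. The flow destroys the
condition $g=\gb$ outside the cap, so the theorem of \cite{gw} does not apply
to $g(\tau)$. The main point is to compare this loss with the scalar curvature
that the flow creates. Let $\cE$ be a space-time integral of
$|\Ric-(n-1)g|^2$, and let $c=\frac17\cos\delta$. We prove
\[
(c-C\tau)\,\cE\leq\int_{\Sph^n}(\lambda-3c)
\bigl(R(g(\tau))-n(n-1)\bigr)\dd v_{g(\tau)}\leq C\tau\,\cE,
\]
which forces $\cE=0$. The lower bound comes from pairing the scalar curvature
with a solution of the adjoint heat equation. Such pairings are also used to
preserve weak curvature bounds \cite{jsz,lls}; here the solution changes sign.
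The upper bound uses the linear inequality of Gong and Wei. Both bounds depend
on the fact that the metric away from the cap changes by $O(\tau^N\cE^{1/2})$
for every $N$.

For part (ii) we adapt the idea of \cite{bmn}, which is to move the equator so
that both its area and its mean curvature increase. Since $\Sigma$ need not
contain any open piece of the equator, we concentrate the motion near finitely
many points of contact. The curvature of $\Sigma$ then causes a first-order
loss, and we choose the amplitude so that the second-order gain exceeds it.

Section~\ref{sec:prelim} collects the analytic tools.
Section~\ref{sec:inequality} proves an integral inequality for smooth metrics,
and Section~\ref{sec:rigidity} combines it with the flow to prove
Theorems~\ref{thm:continuous} and \ref{thm:main}(i).
Section~\ref{sec:flex} proves Theorem~\ref{thm:main}(ii). Operators, norms,
and measures with no metric indicated are those of $\gb$, and
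$\Delta=\tr\Hess$. We assume $n\geq3$ throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry and conventions}
The second fundamental form of $\Sigma$ is $\II(X,Y)=g(\nabla_X\nu,Y)$, with
$\nu$ the outward unit normal. We write
\[
E(g)=\Ric(g)-(n-1)g,\qquad \rho(g)=\tr_gE(g)=R(g)-n(n-1).
\]
The value of a distribution $F$ on $\varphi$ is $F[\varphi]$, and its
\emph{moment} is the vector $F[x]\in\R^{n+1}$. For a function $\varphi$ on the
sphere, let $J\varphi=\nabla\varphi+\varphi x$, a function with values in
$\R^{n+1}$. For tangent vectors $X$ and constant $\xi\in\R^{n+1}$,
\begin{equation}\label{eq:J}
d(J\varphi)(X)=\nabla_X\nabla\varphi+\varphi X,\qquad J(\xi\cdot x)=\xi.
\end{equation}

\subsection{Linearizations and the static identity}
The linearized scalar curvature and its adjoint are
\[
\DR(h)=-\Delta\tr h+\divg\divg h-(n-1)\tr h,\qquad
\DRs\varphi=\Hess\varphi-(\Delta\varphi)\gb-(n-1)\varphi\gb.
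\]
The adjoint annihilates the linear functions $\xi\cdot x$. For a smooth metric
on a domain $\Omega$, define the distribution
\[
\cS(g)[\varphi]=\int_\Omega\varphi\rho(g)\dd v_g
+2\int_\Sigma\varphi H(g)\dd\sigma_g,\qquad\varphi\in C^\infty(\Omega).
\]
If $g$ has constant curvature one, the first-variation formulas for $R$, $H$,
and $d\sigma$ give, after integration by parts (compare \cite[Lemma~2.1]{gw}),
\begin{equation}\label{eq:green}
D\cS_g(k)[\varphi]=\int_\Omega\ip{DR_g^*\varphi}{k}\dd v_g
+\int_\Sigma\ip{(\partial_\nu\varphi+H\varphi)g^T-\varphi\II}{k^T}\dd\sigma_g,
\end{equation}
where all quantities refer to $g$.

Fix $p>n$. For $q\in\{2,p\}$ let $Y_q$ be the dual of $W^{1,q'}(\Omega)$, where
$q'=q/(q-1)$. The next lemma is a version with boundary of the usual
distributional scalar curvature \cite{leelefloch}.

\begin{lemma}\label{lem:weak}
The map $\cS$ extends smoothly to a neighborhood of $\gb$ in $W^{1,p}$, with
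values in $Y_p$, and $D\cS_{\gb}:W^{1,q}\to Y_q$ is bounded. If $g$ and $g+k$
are within a small distance $\eta$ of $\gb$ in $W^{1,p}$, then
\begin{align}
\norm{\cS(g+k)-\cS(g)-D\cS_{\gb}(k)}_{Y_q}&\leq C\eta\norm k_{W^{1,q}},
\qquad q\in\{2,p\},\label{eq:lip}\\
\bigl|\bigl(\cS(g+k)-\cS(g)-D\cS_g(k)\bigr)[\varphi]\bigr|
&\leq C\norm\varphi_{C^1}\norm k_{H^1}^2.\label{eq:quad}
\end{align}
\end{lemma}
\begin{proof}
Choose a local frame whose first $n-1$ vectors are tangent to $\Sigma$ along
$\Sigma$, and let $e_1,\dots,e_n$ be its Gram--Schmidt orthonormalization for
$g$. Put $V=\sum_i\nabla^g_{e_i}e_i$. Then $R(g)-2\divg_gV$ is a quadratic form
in the connection coefficients, and $g(V,\nu_g)=-H(g)$. Integration by parts
therefore cancels the boundary term of $\cS$. With a partition of unity we get
\[
\cS(g)[\varphi]=\int_\Omega\bigl(A_1(x,g,\nabla g)\cdot d\varphi
+A_2(x,g,\nabla g)\varphi\bigr)\dd v,
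\]
where $A_i$ is a polynomial of degree at most $i$ in $\nabla g$ with
coefficients smooth in $(x,g)$. Now $W^{1,p}\subset C^0$, and multiplication by
a function in $L^p$ maps $W^{1,r}$ boundedly into $L^r$ for $r\in\{p',2,p\}$.
The assertions follow from Taylor's formula and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:inverse}
There is a linear map $P$, defined on $\{F\in Y_2:F[x]=0\}$, that is bounded
from $Y_q$ to the symmetric tensors in $W^{1,q}_0(\Omega)$ for $q\in\{2,p\}$
and satisfies
\[
\int_\Omega\ip{\DRs\varphi}{PF}\dd v=F[\varphi]
\qquad\hbox{for all }\varphi\in C^\infty(\Omega).
\]
\end{lemma}
\begin{proof}
Solve the Neumann problem
\[
F[\varphi]=\int_\Omega\bigl(\ip{\nabla w}{\nabla\varphi}+w\varphi\bigr)\dd v
=\int_\Omega Jw\cdot J\varphi\dd v.
\]
Then $\norm w_{W^{1,q}}\leq C\norm F_{Y_q}$, and $\int_\Omega Jw\,dv=F[x]=0$ by
\eqref{eq:J}. Bogovskii's operator \cite[Section~III.3]{galdi} is a right
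inverse of the divergence, bounded from mean-zero functions in $L^q$ to
$W_0^{1,q}$ for all $1<q<\infty$. Applied in a stereographic chart, it gives
vector fields $V_i\in W_0^{1,q}$ with $\divg V_i=-(Jw)_i$, $1\leq i\leq n+1$.
Let $T$ be the symmetric part of $\sum_iV_i^\flat\otimes dx_i$. By
\eqref{eq:J},
\[
F[\varphi]=\int_\Omega\ip{\Hess\varphi+\varphi\gb}{T}\dd v
=\int_\Omega\Bigl\langle\DRs\varphi,\,T-\frac{\tr T}{n-1}\gb\Bigr\rangle\dd v.
\]
Set $PF=T-(\tr T)\gb/(n-1)$.
\end{proof}

\subsection{The second variation}
For metrics on the whole sphere, put
\[
I(g)=\int_{\Sph^n}\lambda\rho(g)\dd v_g,\qquad Q(h)=-\tfrac12D^2I(\gb)[h,h].
\]
The form $Q$ is bounded on $H^1$. Since $\DRs\lambda=0$, for small $h$ we have
\begin{equation}\label{eq:taylor}
|I(\gb+h)+Q(h)|\leq C\norm h_{C^2}^3.
\end{equation}
We use the following result of Gong and Wei.

\begin{theorem}[{\cite[Lemma~3.1 and Theorem~4.3]{gw}}]\label{thm:gw}
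If $h$ is smooth, compactly supported in $\{\lambda>0\}$, and $\DR(h)=0$, then
$Q(h)\geq0$.
\end{theorem}

In \cite{gw} the inequality is proved on a cap of radius less than $\pi/2$, for
divergence-free tensors with $h^T=0$ and $\DR(h)=DH_{\gb}(h)=0$. It is also
shown there that, under these three constraints, adding $\Lie_X\gb$ with $X=0$
on the boundary does not change the form. Solving the Dirichlet problem
$\divg(h+\Lie_X\gb)=0$ on a cap containing the support of $h$ gives the
statement above.

\begin{lemma}\label{lem:source}
Let $0<c<1$. If $h\in C^2(\Sph^n)$ is supported in $\{\lambda\geq c\}$, then
\[
Q(h)\geq-C(n,c)\norm h_{H^1}\norm{\DR(h)}_{L^2}.
\]
\end{lemma}
\begin{proof}
On the cap $\{\lambda\geq c\}$, the distribution $F=\DR(h)\,dv$ has zero
moment. Extend $k=PF$ by zero. Then
\[
\norm k_{H^1}\leq C\norm F_{Y_2}
\leq C\min\{\norm h_{H^1},\norm{\DR(h)}_{L^2}\},
\]
and $\DR(h-k)=0$ in distributions on $\Sph^n$. Average $h-k$ against smooth
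approximate identities on $SO(n+1)$. The averages satisfy the hypotheses of
Theorem~\ref{thm:gw} and converge in $H^1$, so $Q(h-k)\geq0$. Hence
$Q(h)\geq-C(\norm h_{H^1}+\norm k_{H^1})\norm k_{H^1}$.
\end{proof}

\subsection{The Ricci--DeTurck flow}
From here to the end of Section~\ref{sec:rigidity}, fix $0<\delta<\pi/2$ and
put
\[
c=\tfrac17\cos\delta,\qquad U_k=\{\lambda\leq kc\}\quad(1\leq k\leq6).
\]
Constants depend only on $n$, $\delta$, and the number of derivatives. The
normalized flow
\begin{equation}\label{eq:flow}
\partial_tg=-2E(g)+\Lie_Wg,\qquad W^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k),
\end{equation}
has $\gb$ as a stationary solution. With $\Delta_L$ the Lichnerowicz Laplacian
of $g(t)$, the standard evolution equations read
\begin{align}
\partial_t\rho&=\Delta_g\rho+W(\rho)+2(n-1)\rho+2|E|_g^2,\qquad
\partial_t\,dv_g=(\divg_gW-\rho)\,dv_g,\label{eq:rho}\\
\partial_tE&=\Delta_LE+\Lie_WE+2(n-1)E.\label{eq:E}
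\end{align}

\begin{lemma}\label{lem:flow}
There are $\eps_0,t_*\in(0,1)$ with the following property. Let $g_0$ be a
uniform limit of smooth metrics satisfying \eqref{eq:approx}, and suppose
$\norm{g_0-\gb}_{C^0}<\eps\leq\eps_0$. Then \eqref{eq:flow} has a smooth
solution on $\Sph^n\times(0,t_*]$ such that
\begin{enumerate}
\item[(a)] $\rho\geq0$, and $g(t)\to g_0$ uniformly as $t\downarrow0$;
\item[(b)] $|\nabla^k(g(t)-\gb)|\leq C_k\eps\,t^{-k/2}$ for all $k\geq0$;
\item[(c)] extended by $\gb$ for $t\leq0$, the solution is smooth on
$U_6\times[-1,t_*]$, and every space-time $C^k$ norm of $g-\gb$ on this set is
at most $C_k\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start the flow from $g_j$, with $j$ large. The tensor $h=g-\gb$ solves
\[
(\partial_t-g^{ab}\nabla_a\nabla_b)h=A(h)*\nabla h*\nabla h+A'(h)*h,
\]
with $A,A'$ smooth. While $|h|$ is less than a dimensional constant, this gives
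$(\partial_t-g^{ab}\nabla_a\nabla_b)|h|^2\leq C|h|^2$, so $|h|\leq e^{Ct}\eps$.
If this smallness holds on a parabolic cylinder of radius $r\leq1$, Simon's
interior estimates \cite[Section~4]{simon} give $|\nabla^kh|\leq C_kr^{-k}$ on
the cylinder of half the radius; the normalization in \eqref{eq:flow} is
removed by rescaling. Regarding the equation as linear in $h$, Schauder
estimates improve the bound to $C_kr^{-k}\sup|h|$ on a smaller cylinder. Thus
the flows exist for a uniform time and satisfy (b). On $\{\lambda<7c\}$ all
time derivatives of $h$ vanish at $t=0$, so the extension by zero is a smooth
solution there, and the same estimates give (c). By \eqref{eq:rho} and the
maximum principle, $\rho\geq-o(1)$ as $j\to\infty$.

A subsequence converges to a solution with (b), (c), and $\rho\geq0$. For fixed
large $i$, the computation above also gives
$(\partial_t-g^{ab}\nabla_a\nabla_b)|g-g_i|^2\leq C(g_i)$ along each of the
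flows. In the limit,
$|g(t)-g_i|^2\leq\norm{g_0-g_i}_{C^0}^2+C(g_i)t$. Letting $t\downarrow0$ and
then $i\to\infty$ completes the proof of (a).
\end{proof}

\section{An integral inequality near the round metric}\label{sec:inequality}
This section concerns smooth metrics that are nearly round everywhere and much
closer to round outside the cap. Let $g$ be a smooth metric on $\Sph^n$ and
$\chi:U_3\to\Sph^n$ a smooth map. For a small $\eps_1=\eps_1(n,\delta)>0$ and
numbers $0\leq b\leq a\leq\eps_1$, assume
\begin{equation}\label{eq:ab}
\begin{gathered}
\norm{g-\gb}_{C^5}+\norm{\chi-\id}_{C^4(U_3)}\leq\eps_1,\\
\norm{E(g)}_{C^1}\leq a,\qquad\norm{\chi^*g-\gb}_{C^2(U_3)}\leq b.
\end{gathered}
\end{equation}

\subsection{Choice of gauge}
\begin{lemma}\label{lem:gauge}
Under \eqref{eq:ab} there is a $C^3$ diffeomorphism $\Phi$ of $\Sph^n$ such
that $h=\Phi^*g-\gb$ satisfies
\[
\norm h_{C^2}\leq Ca,\qquad\norm h_{C^2(U_2)}\leq b,\qquad
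|\lambda\circ\Phi-\lambda|\leq c.
\]
\end{lemma}
\begin{proof}
Fix $\alpha=1/2$. We first impose the divergence gauge of Ebin \cite{ebin}.
Every divergence is orthogonal to the Killing fields, and
$X\mapsto\divg\Lie_X\gb$ is an isomorphism from $C^{3,\alpha}$ to
$C^{1,\alpha}$ on their orthogonal complement. The implicit function theorem
gives a diffeomorphism $\phi$, within $C\eps_1$ of the identity in
$C^{3,\alpha}$, for which $h_0=\phi^*g-\gb$ is divergence-free and
$\norm{h_0}_{C^{2,\alpha}}\leq C\eps_1$. On divergence-free tensors,
\[
2DE_{\gb}(h_0)=(2-\Delta)h_0-\Hess\tr h_0-2(\tr h_0)\gb,\qquad
\tr DE_{\gb}(h_0)=-(\Delta+n-1)\tr h_0.
\]
Both $\Delta+n-1$ on functions and $2-\Delta$ on tensors are invertible. Hence
\[
\norm{h_0}_{C^{2,\alpha}}\leq C\norm{DE_{\gb}(h_0)}_{C^{0,\alpha}}
\leq Ca+C\norm{h_0}_{C^{2,\alpha}}^2,
\]
and so $\norm{h_0}_{C^{2,\alpha}}\leq Ca$.

The map $\psi=\phi^{-1}\circ\chi$ is $C^3$-close to the identity, and
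$\psi^*\gb-\gb=\chi^*g-\gb-\psi^*h_0$ is $O(a)$ in $C^2(U_3)$. View $\psi$ as a
map into $\R^{n+1}$. The Gauss formula
$\Hess_{\psi^*\gb}\psi=-\psi\otimes\psi^*\gb$ shows that
$\Hess\psi+\psi\otimes\gb=O(a)$ in $C^1$. Let $M$ be the matrix with rows
$J\psi_i$, so that $Mx=\psi$ and $MX=d\psi(X)$ for tangent $X$. Then $M$ is
within $Ca$ of $O(n+1)$, and $dM=O(a)$ in $C^1$ by \eqref{eq:J}. Thus there is
a constant orthogonal matrix $A$, close to the identity, with $M-A=O(a)$ in
$C^2$. Consequently $\norm{A^{-1}\psi-\id}_{C^3(U_3)}\leq Ca$.

By cutting off, we obtain a diffeomorphism $\widetilde\psi$ of $\Sph^n$ that
equals $A^{-1}\psi$ on $U_2$ and is within $Ca$ of the identity in $C^3$. The
map $\Phi=\phi\circ A\circ\widetilde\psi$ equals $\chi$ on $U_2$ and has the
required properties.
\end{proof}

\subsection{The weighted curvature integral}
\begin{proposition}\label{prop:upper}
If \eqref{eq:ab} holds and $\rho(g)\geq0$, then
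\[
\int_{\Sph^n}(\lambda-3c)\rho(g)\dd v_g\leq C(a^3+ab).
\]
\end{proposition}
\begin{proof}
Let $g'=\Phi^*g=\gb+h$ and $m=\int\rho(g')\,dv_{g'}$. Since
$0\leq\rho(g')\leq Ca$, we have $\norm{\rho(g')}_{L^2}^2\leq Cam$. Let
$h'=\zeta h$, where the cutoff $\zeta$ is zero on $U_1$ and one outside $U_2$.
Then $\norm{h-h'}_{C^2}\leq Cb$, and $\rho(g')=\DR(h)+O(a^2)$ gives
\[
\norm{\DR(h')}_{L^2}\leq C\bigl((am)^{1/2}+a^2+b\bigr).
\]
By \eqref{eq:taylor}, Lemma~\ref{lem:source}, and Young's inequality,
\[
I(g')\leq-Q(h')+C(a^3+ab)\leq C\bigl(a^{3/2}m^{1/2}+a^3+ab\bigr)
\leq2cm+C(a^3+ab).
\]
The integral to be estimated equals
$\int(\lambda\circ\Phi-3c)\rho(g')\,dv_{g'}$, which is at most $I(g')-2cm$.
\end{proof}

\section{Proof of local rigidity}\label{sec:rigidity}
Let $\tau\in(0,t_*]$ be a small number, to be fixed in terms of $n$ and
$\delta$. Constants in this section are independent of $\tau$. Let $g(t)$ be
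the flow of Lemma~\ref{lem:flow} with $\eps=\tau^{3n+2}$, and define
\[
\mathcal A=\bigl(U_5\times(0,\tau]\bigr)\cup\bigl(\Sph^n\times[\tau/2,\tau]\bigr),
\qquad\cE=\iint_{\mathcal A}|E|_g^2\dd v_g\dd t.
\]
By parts (b) and (c) of that lemma,
\begin{equation}\label{eq:small}
\cE\leq C\eps^2/\tau=C\tau^{6n+3}.
\end{equation}

\subsection{Estimates for the Ricci tensor}
\begin{lemma}\label{lem:ricci}
We have
\[
\norm{E(\tau)}_{C^1(\Sph^n)}\leq C\tau^{-n}\cE^{1/2},\qquad
\sup_{0\leq t\leq\tau}\norm{E(t)}_{C^2(U_4)}\leq C\tau^{n+1}\cE^{1/2}.
\]
\end{lemma}
\begin{proof}
Equation \eqref{eq:E} is a linear parabolic system for $E$. By
Lemma~\ref{lem:flow}(b), its coefficients on $\Sph^n\times[\tau/2,\tau]$ are
bounded in every $C^k$ after parabolic rescaling by $\sqrt\tau$. Interior
estimates give the first bound, with $\tau^{-(n+4)/4}$ in place of $\tau^{-n}$.

By Lemma~\ref{lem:flow}(c), the system holds on $U_5\times[-1,\tau]$ with
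coefficients bounded in every $C^k$, and $E=0$ there for $t\leq0$. Interior
estimates bound each space-time derivative of $E$ on $U_4\times[0,\tau]$ by a
constant times $\cE^{1/2}$. All these derivatives vanish at $t=0$, so Taylor's
formula in $t$ gives the second bound.
\end{proof}

\subsection{A monotonicity formula}
\begin{lemma}\label{lem:lower}
If $\tau$ is small, then
\[
\int_{\Sph^n}(\lambda-3c)\rho(g(\tau))\dd v_{g(\tau)}\geq(c-C\tau)\cE.
\]
\end{lemma}
\begin{proof}
Put $\varphi_0=\lambda-3c$. On $\Sph^n\times(0,\tau]$ solve the backward
equation
\begin{equation}\label{eq:adjoint}
\partial_t\varphi+\Delta_g\varphi-W(\varphi)+\bigl(2(n-1)-\rho\bigr)\varphi=0,
\qquad\varphi(\tau)=\varphi_0.
\end{equation}
By \eqref{eq:rho},
\begin{equation}\label{eq:monotone}
\frac d{dt}\int_{\Sph^n}\varphi\rho\dd v_g=2\int_{\Sph^n}\varphi|E|_g^2\dd v_g.
\end{equation}
Since $\rho\geq0$, the maximum principle gives $|\varphi|\leq C$. We claim that
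\begin{equation}\label{eq:weight}
|\varphi-\varphi_0|\leq C\tau\quad\hbox{on }\mathcal A.
\end{equation}
The difference $\varphi-\varphi_0$ vanishes at $t=\tau$ and solves
\eqref{eq:adjoint} with right side $-(\Delta_g-W+2(n-1)-\rho)\varphi_0$. On
$\Sph^n\times[\tau/2,\tau]$ this right side is bounded, by
Lemma~\ref{lem:flow}(b), and the maximum principle proves the claim there. On
$U_6\times(0,\tau]$ the coefficients and the right side are bounded in every
$C^k$. Local parabolic estimates up to the terminal time give
$|\partial_t\varphi|\leq C$ on $U_5\times(0,\tau]$, which completes the proof
of \eqref{eq:weight}.

For small $\tau$ we conclude that $\varphi\geq c/2$ on
$\mathcal A\cap\{\lambda\geq4c\}$. This set contains the backward parabolic
boundary of $\{\lambda\geq4c\}\times(0,\tau]$. The maximum principle, applied on
each interval $[t_0,\tau]$ with $t_0>0$, shows that $\varphi\geq0$ on this
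entire cylinder. In particular, by Lemma~\ref{lem:flow}(c),
\[
\int_{\Sph^n}\varphi\rho\dd v_{g(t_0)}\geq-C\int_{U_4}\rho\dd v_{g(t_0)}
\longrightarrow0\qquad(t_0\downarrow0).
\]
Integrate \eqref{eq:monotone} over $[t_0,\tau]$ and let $t_0\downarrow0$. This
gives
\[
\int_{\Sph^n}\varphi_0\rho\dd v_{g(\tau)}
\geq c\,\cE-C\int_0^\tau\!\!\int_{U_4}|E|_g^2\dd v_g\dd t.
\]
The last integral is at most $C\tau\cE$ by Lemma~\ref{lem:ricci}.
\end{proof}

\subsection{Continuous metrics}
\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
Let $\chi_t$ be the flow of $-W$ starting from the identity on $U_3$ at $t=0$.
By Lemma~\ref{lem:flow}(c), for small $\tau$ and $t\leq\tau$ it takes values in
$U_4$ and is within $C\eps$ of the identity in $C^4$. Equation \eqref{eq:flow}
gives
\[
\chi_\tau^*g(\tau)-\gb=-2\int_0^\tau\chi_t^*E(t)\dd t\quad\hbox{on }U_3.
\]
By Lemmas~\ref{lem:flow}(b) and \ref{lem:ricci} and by \eqref{eq:small}, the
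pair $(g(\tau),\chi_\tau)$ satisfies \eqref{eq:ab} for small $\tau$, with
\[
a=C\tau^{-n}\cE^{1/2},\qquad b=C\tau^{n+1}\cE^{1/2},\qquad
a^3+ab\leq C\tau\cE.
\]
Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} yield
$(c-C\tau)\cE\leq C\tau\cE$. Fix $\tau=\tau(n,\delta)$ so small that this
forces $\cE=0$, and take $\eps'=\tau^{3n+2}$.

Now $a=b=0$, so $g(\tau)$ is isometric to $\gb$ by Lemma~\ref{lem:gauge}. The
strong maximum principle for \eqref{eq:rho} gives $\rho\equiv0$, and hence
$E\equiv0$, on $\Sph^n\times(0,\tau]$. Thus $\partial_tg=\Lie_Wg$, and every
$g(t)$ is isometric to $\gb$. The isometries $(\Sph^n,g(t))\to(\Sph^n,\gb)$ are
uniformly bi-Lipschitz, and $g(t)\to g_0$ uniformly. A subsequence converges as
$t\downarrow0$ to a distance-preserving bijection from $(\Sph^n,g_0)$ to
$(\Sph^n,\gb)$.
\end{proof}

\subsection{Domains with boundary}
We need the gluing theorem of \cite[Theorem~5]{bmn}. Let $g,\widetilde g$ be
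smooth metrics on $\Omega$ with $g=\widetilde g$ at every point of $\Sigma$ and
$H(g)>H(\widetilde g)$. For each $\theta>0$, that theorem gives a smooth metric
$\widehat g$, equal to $\widetilde g$ near $\Sigma$, with
$R(\widehat g)\geq\min\{R(g),R(\widetilde g)\}-\theta$. The explicit formula
for $\widehat g$ in \cite[Section~3]{bmn} shows that one can also arrange
$\norm{\widehat g-g}_{C^0}\leq\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Approximate $g$ in $C^2$ by smooth metrics $g_j$ with $g_j^T=\gb^T$. After
multiplication by conformal factors that equal one on $\Sigma$, have positive
outward derivative, and tend to one in $C^2$, we may assume $H(g_j)>H(\gb)$.
We still have $R(g_j)\geq n(n-1)-o(1)$.

Let $\nu_j$ be the outward unit normal of $g_j$, so $|\nu_j-\nu|\leq C(n)\eps$.
Let $\zeta$ be a fixed cutoff equal to one near $0$ and zero on $(-\infty,-1]$.
For $y\in\Sigma$ and $-r_0\leq r\leq0$, set
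\[
\psi_j\bigl(\exp_y(r\nu)\bigr)
=\exp_y\bigl(r\nu+r\zeta(r/r_0)(\nu_j-\nu)\bigr),
\]
and let $\psi_j$ be the identity elsewhere. Choose $r_0$ small, depending on
$g$, $\Omega$, and $\eps$ but not on $j$. Then $\psi_j$ is a diffeomorphism of
$\Omega$ fixing $\Sigma$, and $|d\psi_j-\id|\leq C(n)\eps$. Since
$d\psi_j(\nu)=\nu_j$, we have $\psi_j^*g_j=\gb$ at every point of $\Sigma$.
The maps $\psi_j$ converge in $C^1$ to a diffeomorphism $\psi$ of $\Omega$,
which we extend by the identity.

Let $g_0$ equal $\psi^*g$ on $\Omega$ and $\gb$ elsewhere. Then
$\norm{g_0-\gb}_{C^0}\leq C(n)\eps$. The gluing theorem, applied to
$\psi_j^*g_j$ and $\gb$, shows that $g_0$ is a uniform limit of smooth metrics
satisfying \eqref{eq:approx}. If $C(n)\eps<\eps'$, then
Theorem~\ref{thm:continuous} gives a distance-preserving bijection
$\Psi:(\Sph^n,g_0)\to(\Sph^n,\gb)$. Put $\phi=\Psi\circ\psi^{-1}$.

On each component of $\Sph^n\setminus\Omega$, the map $\phi$ is a local isometry
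of $\gb$, hence the restriction of an orthogonal map. In the interior of
$\Omega$ it is a local isometry of metric spaces from $g$ to $\gb$. By the
theorem of Calabi and Hartman \cite{ch}, it is $C^3$ there, and
$\phi^*\gb=g$. In particular, $d\phi$ is bounded. The Gauss formula
$\Hess_g\phi=-\phi\otimes g$ then gives $\phi\in C^3(\Omega)$ up to the
boundary, and $\phi\in C^{k+1,\alpha}(\Omega)$ when $g\in C^{k,\alpha}$.
\end{proof}

\section{Deformations that increase scalar curvature}\label{sec:flex}
In this section $\Omega$ is a domain contained in no open hemisphere, and
$p>n$. Constants may depend on $\Omega$ and $p$. Inequalities in $Y_p$ are
tested against nonnegative functions.

\subsection{Prescribing curvature up to its moment}
For $z\in\R^{n+1}$, let $\beta(z)$ be the unique density on $\Omega$ of the form
$(\xi\cdot x)\,dv$ with moment $z$.

\begin{lemma}\label{lem:solve}
If $\norm{g_*-\gb}_{W^{1,p}}$ and $\norm{F-\cS(g_*)}_{Y_p}$ are sufficiently
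small, there are $h\in W_0^{1,p}(\Omega)$ and $z\in\R^{n+1}$ with
\[
\cS(g_*+h)=F+\beta(z),\qquad
\norm h_{W^{1,q}}+|z|\leq C\norm{F-\cS(g_*)}_{Y_q}\quad(q=2,p).
\]
\end{lemma}
\begin{proof}
For $V\in Y_p$ put $z=-V[x]$ and $h=P(V+\beta(z))$. Then
$D\cS_{\gb}(h)-\beta(z)=V$ by \eqref{eq:green} and Lemma~\ref{lem:inverse}, and
the equation becomes
\[
V=F-\cS(g_*)-\bigl(\cS(g_*+h)-\cS(g_*)-D\cS_{\gb}(h)\bigr).
\]
By \eqref{eq:lip} with $q=p$, the right side is a contraction of a small ball
in $Y_p$. At the fixed point, \eqref{eq:lip} gives
$\norm V_{Y_q}\leq2\norm{F-\cS(g_*)}_{Y_q}$ for both values of $q$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $z\in\R^{n+1}$. Suppose $\xi\cdot z>0$ for every $\xi\neq0$ such that
$\xi\cdot x\geq0$ on $\Omega$. Then $z=\int_\Omega xf\,dv$ for some smooth
function $f>0$ on $\Omega$.
\end{lemma}
\begin{proof}
The moments of positive smooth functions form an open convex cone. If $z$ is
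not in this cone, some $\xi\neq0$ satisfies
$\xi\cdot z\leq0\leq\int_\Omega(\xi\cdot x)f\,dv$ for all $f>0$. This
contradicts the hypothesis.
\end{proof}

\subsection{Smoothing}
\begin{lemma}\label{lem:smooth}
Suppose that there are arbitrarily small $h\in W_0^{1,p}(\Omega)$ such that
\begin{equation}\label{eq:strict}
\cS(\gb+h)-\cS(\gb)\geq\theta\,dv\qquad\hbox{for some }\theta=\theta(h)>0.
\end{equation}
Then the conclusion of Theorem~\ref{thm:main}\textup{(ii)} holds.
\end{lemma}
\begin{proof}
\textit{Step 1: Moving the support inward.}
Let $\mu$ be the left side of \eqref{eq:strict}. Let $\psi_t$ be the flow of a
vector field pointing strictly inward along $\Sigma$, and put
$\gb_t=\psi_t^*\gb$. Apply Lemma~\ref{lem:solve} with $g_*=\gb_t+h$ and
$F=\cS(\gb_t)+\mu$. Since $F-\cS(g_*)\to0$ in $Y_p$ as $t\downarrow0$, for small
$t>0$ we obtain $h'\in W^{1,p}_0$, close to $h$, with
\[
\cS(\gb_t+h')-\cS(\gb_t)=\mu+\beta(z)\geq\tfrac12\theta\,dv.
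\]
Let $g'=\gb+(\psi_t)_*h'$ on $\Omega'=\psi_t(\Omega)$ and $g'=\gb$ elsewhere.
Then $\mu'=\cS(g')-\cS(\gb)$ is the pushforward of $\mu+\beta(z)$ by $\psi_t$,
as one sees by approximating $h'$ by compactly supported smooth tensors. Thus
$\mu'$ is nonnegative, nonzero, and supported in $\Omega'$.

\textit{Step 2: A conformal correction.}
Choose smooth metrics $g_j\to g'$ in $W^{1,p}$ that equal $\gb$ outside
$\Omega'$. Then $\rho(g_j)\,dv_{g_j}\to\mu'$ in $Y_p$. With
$\kappa=4(n-1)/(n-2)$, solve
\[
-\kappa\Delta_{g_j}w_j+\rho(g_j)w_j=0\quad\hbox{in }\Omega,\qquad
w_j=1\quad\hbox{on }\Sigma.
\]
Multiplication is bounded from $W^{1,p}\times Y_p$ to $Y_p$, so the operators
are small perturbations of the isomorphism
$-\kappa\Delta:W_0^{1,p}\to W^{-1,p}$. Hence the smooth solutions $w_j$ exist,
satisfy $\norm{w_j-1}_{W^{1,p}}\leq C\norm h_{W^{1,p}}$, and converge in
$W^{1,p}$ to a positive solution of $\kappa\Delta_{g'}w\,dv_{g'}=w\mu'$. This
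limit is a nonconstant subsolution, so $w<1$ in the interior of $\Omega$.
Fix $j$ so large that $w_j<1$ on $\Omega'$. Since $w_j$ is harmonic outside
$\Omega'$, we have $w_j\leq1$ on $\Omega$. Moreover,
\[
R\bigl(w_j^{4/(n-2)}g_j\bigr)=n(n-1)w_j^{-4/(n-2)}>n(n-1)
\quad\hbox{on }\Omega'.
\]

\textit{Step 3: Truncation.}
For small $\eta>0$, let $\Theta$ be a smooth convex function on $[0,\infty)$
that vanishes near $0$ and satisfies $\Theta(r)=r-\eta$ for $r\geq2\eta$. Put
$\widetilde w=1-\Theta(1-w_j)$ and $g=\widetilde w^{4/(n-2)}g_j$. Near $\Omega'$
we have $\widetilde w=w_j+\eta$, so $R(g)>n(n-1)$ on $\Omega'$ if $\eta$ is
small. Outside $\Omega'$ we have $g_j=\gb$, $\Delta\widetilde w\leq0$, and
$\widetilde w\leq1$, so
\[
R(g)=\widetilde w^{-\frac{n+2}{n-2}}
\bigl(-\kappa\Delta\widetilde w+n(n-1)\widetilde w\bigr)\geq n(n-1).
\]
Finally, $g=\gb$ near $\Sigma$, and $0\leq\Theta'\leq1$ gives
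$\norm{g-\gb}_{W^{1,p}}\leq C\norm h_{W^{1,p}}$.
\end{proof}

\subsection{A concentrated motion of the boundary}
In this subsection we assume that $\Omega$ lies in a closed hemisphere, which
we take to be $\{\lambda\geq0\}$. As $\Omega$ lies in no open hemisphere, its
convex hull in $\R^{n+1}$ contains the origin. Thus there are distinct points
$y_1,\dots,y_N\in\Omega$ with
\[
\sum_ia_iy_i=0,\qquad a_i>0,\qquad\sum_ia_i=1.
\]
If $\xi\neq0$ and $\xi\cdot x\geq0$ on $\Omega$, then $\xi\cdot y_i=0$ for each
$i$. Hence $y_i\in\Sigma$ and $\nu(y_i)=-\xi/|\xi|$. It follows that
\begin{equation}\label{eq:contact}
\lambda(y_i)=0,\qquad\nu(y_i)=-e_{n+1},
\end{equation}
and that every such $\xi$ is a positive multiple of $e_{n+1}$.

Derivatives in this subsection are taken on $\Sigma$. Fix a smooth even bump
function $\zeta\geq0$ supported in $(-1,1)$. For small $s>0$ let $\omega_i$ be
the multiple of $\zeta(\operatorname{dist}_\Sigma(\cdot,y_i)/s)$ with integral
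one. For a constant $\Lambda>0$, define
\[
m=\Lambda s^{n-1},\qquad\omega=m\sum_ia_i\omega_i,\qquad(1-\Delta)u=\omega,
\qquad G=\int_\Sigma u\omega\dd\sigma=\norm u_{H^1}^2.
\]
The symbols $O$ and $o$ refer to $s\to0$ with $\Lambda$ fixed.

\begin{lemma}\label{lem:u}
\begin{enumerate}
\item[(a)] $|\nabla^2u|=O(1)$, and $u\to0$ in $W^{2,p}(\Sigma)$, hence in $C^1$.
\item[(b)] $\norm u_{L^2}^2=o(G)$. The measures $G^{-1}|\nabla u|^2d\sigma$ and
$G^{-1}u\omega\,d\sigma$ are nonnegative, have mass tending to one, and
concentrate on $\{y_1,\dots,y_N\}$.
\item[(c)] $|\int_\Sigma x\omega\,d\sigma|\leq C_0G/\Lambda$, with $C_0>0$
independent of $\Lambda$ and $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\omega|+s|\nabla\omega|=O(1)$ and $\norm\omega_{L^p}\to0$, so $u\to0$
in $W^{2,p}$. The Green function $\mathcal G$ of $1-\Delta$ on $\Sigma$ is
nonnegative, and at distance $d$ it satisfies
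$|\nabla\mathcal G|\leq Cd^{2-n}$. Thus $u\geq0$ and $|\nabla u|=O(s)$. The
interior Schauder estimate for $u-u(y)$ on the ball of radius $s$ about $y$ now
gives $|\nabla^2u(y)|=O(1)$.

Near the diagonal, $\mathcal G$ is comparable to $d^{3-n}$ if $n\geq4$ and to
$\log(1/d)$ if $n=3$. In both cases,
\[
m^2=o(G),\qquad G\geq c_0m^2s^{3-n}=c_0\Lambda ms^2,
\]
with $c_0>0$ independent of $\Lambda$. Since $\norm u_{L^1}=m=o(G^{1/2})$,
interpolation between $L^1$ and $H^1$ gives $\norm u_{L^2}=o(G^{1/2})$. On
compact sets avoiding the $y_i$, interior estimates give
$|\nabla u|\leq C\norm u_{L^2}$. This proves (b). Finally, $\omega_i$ is radial,
so $|\int x\omega_i\,d\sigma-y_i|\leq Cs^2$. As $\sum a_iy_i=0$, we get
$|\int x\omega\,d\sigma|\leq Cms^2$, which proves (c).
\end{proof}

Fix $\Lambda=4C_0$. For $0\leq t\leq1$ consider the normal graphs
\[
X_t=\cos(tu)\,x+\sin(tu)\,\nu:\Sigma\longrightarrow\Sph^n.
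\]
Denote their unit normals, induced metrics, second fundamental forms, mean
curvatures, and area forms by $\nu_t,\gamma_t,\II_t,H_t,d\sigma_t$. Define the
$\R^{n+1}$-valued tensor
\[
\Pi_t=(\nu_t+H_tX_t)\otimes\gamma_t-X_t\otimes\II_t.
\]
If $\Phi:\Omega\to\Sph^n$ is a smooth embedding close to the inclusion with
boundary values $X_t$, its components lie in the kernel of
$DR_{\Phi^*\gb}^*$. By \eqref{eq:green},
\begin{equation}\label{eq:Pi}
\cS(\Phi^*\gb)[\Phi]=2\int_\Sigma X_tH_t\dd\sigma_t,\qquad
D\cS_{\Phi^*\gb}(k)[\Phi]=\int_\Sigma\ip{\Pi_t}{k^T}_{\gamma_t}\dd\sigma_t.
\end{equation}
The next lemma estimates the moment that remains after the boundary is moved,
its metric is restored, and its mean curvature is raised by $\omega$. Put
\begin{align*}
Z(t)&=2\int_\Sigma X_t\,(H_t\dd\sigma_t-H_0\dd\sigma)
+\int_\Sigma\ip{\Pi_t}{\gamma_0-\gamma_t}_{\gamma_t}\dd\sigma_t,\\
Z_*&=Z(1)-2\int_\Sigma X_1\omega\dd\sigma.
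\end{align*}

\begin{lemma}\label{lem:gain}
We have $|Z_*|=O(G)$ and $e_{n+1}\cdot Z_*\geq(\frac12-o(1))G$.
\end{lemma}
\begin{proof}
Differentiating the first identity of \eqref{eq:Pi} along a smooth family of
embeddings, and using the second, gives
\[
\frac d{dt}\Bigl(2\int_\Sigma X_tH_t\dd\sigma_t\Bigr)
=\int_\Sigma\ip{\Pi_t}{\dot\gamma_t}_{\gamma_t}\dd\sigma_t
+2\int_\Sigma\dot X_tH_t\dd\sigma_t.
\]
Let $\Pi_t^\sharp$ be $\Pi_t$ with both indices raised by $\gamma_t$. Then
\begin{equation}\label{eq:Zdot}
\dot Z(t)=2\int_\Sigma\dot X_t\,(H_t\dd\sigma_t-H_0\dd\sigma)
+\int_\Sigma\partial_t(\Pi_t^\sharp\dd\sigma_t)\cdot(\gamma_0-\gamma_t).
\end{equation}
Since $\nabla^2u$ is bounded, the formulas for a normal graph give, uniformly
in $t$,
\begin{equation}\label{eq:graph}
\begin{aligned}
\dot X_t&=u\nu+O(u^2),\\
\gamma_t-\gamma_0&=2tu\II_0+t^2du\otimes du+O(u^2),\\
H_t\dd\sigma_t-H_0\dd\sigma&=\bigl(-t\Delta u+O(|u|+|\nabla u|^2)\bigr)\dd\sigma,\\
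\partial_t(\Pi_t^\sharp\dd\sigma_t)
&=\bigl(x\otimes(\nabla^2u-\Delta u\,\gamma_0)^\sharp+O(|u|+|\nabla u|)\bigr)\dd\sigma.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:u}, the integrals of $u^2$, $|u||\nabla u|$, and
$|\nabla u|^3$ are $o(G)$. Therefore
\[
\dot Z(t)=-2t\int_\Sigma\nu\,u\Delta u\dd\sigma
-\int_\Sigma x\,\ip{\nabla^2u-\Delta u\,\gamma_0}{2tu\II_0+t^2du\otimes du}\dd\sigma
+o(G).
\]
Integrate by parts in the terms containing $u\nabla^2u$, and bound $\nabla^2u$
by a constant in the remaining one. Since $Z(0)=0$, each unit vector $\xi$
satisfies
\[
\xi\cdot Z(1)=\int_\Sigma(\xi\cdot\nu)|\nabla u|^2\dd\sigma
+O\Bigl(\int_\Sigma|\xi\cdot x|\,|\nabla u|^2\dd\sigma\Bigr)+o(G).
\]
Also,
\[
-2\int_\Sigma X_1\omega\dd\sigma
=-2\int_\Sigma x\omega\dd\sigma-2\int_\Sigma\nu\,u\omega\dd\sigma+o(G).
\]
Hence $|Z_*|=O(G)$. For $\xi=e_{n+1}$, Lemma~\ref{lem:u} and \eqref{eq:contact}
show that the first expression is $-G+o(G)$. The $e_{n+1}$ component of the
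second is at least $2G-2C_0G/\Lambda-o(G)$. Their sum is at least
$(\frac12-o(1))G$.
\end{proof}

\subsection{Construction of the metrics}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We verify the hypothesis of Lemma~\ref{lem:smooth}.

Suppose first that $\Omega$ lies in no closed hemisphere. By
Lemma~\ref{lem:moment} there is $f>0$ with zero moment. For small $t>0$,
Lemma~\ref{lem:solve} gives $h=O(t)$ in $W_0^{1,p}$ with
\[
\cS(\gb+h)-\cS(\gb)=tf\,dv+\beta(z).
\]
Testing against $x$ and using \eqref{eq:green} and \eqref{eq:quad}, we find
$z=O(t^2)$. Thus \eqref{eq:strict} holds.

Now suppose $\Omega\subset\{\lambda\geq0\}$, and use the notation of the
preceding subsection. Along a sequence $s\to0$, Lemma~\ref{lem:gain} gives
$Z_*/G\to z_0$ with $e_{n+1}\cdot z_0\geq\frac12$. By Lemma~\ref{lem:moment}
there is a fixed smooth $f>0$ with moment $z_0$. Put
\[
F=\cS(\gb)+2\omega\,d\sigma+Gf\,dv.
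\]

The pair $(X_1-x,\nu_1-\nu)$ tends to zero in
$W^{2,p}(\Sigma)\times W^{1,p}(\Sigma)$. Extend it as Cauchy data to a smooth
map $\Omega\to\R^{n+1}$ tending to zero in $W^{2,p}$, add $x$, and normalize to
unit length. This gives smooth embeddings $\Phi:\Omega\to\Sph^n$ with
\[
\Phi=X_1,\quad\partial_\nu\Phi=\nu_1\quad\hbox{on }\Sigma,\qquad
\norm{\Phi-x}_{W^{2,p}}\to0.
\]
Along $\Sigma$, the metric $g_1=\Phi^*\gb$ differs from $\gb$ only by the
tangential tensor $\gamma_1-\gamma_0$. Let $k$ be the harmonic extension of
$\gamma_0-\gamma_1$ to $\Omega$, and put $g_*=g_1+k$. Then
$g_*-\gb\in W^{1,p}_0$, and both $k$ and $g_*-\gb$ tend to zero in $W^{1,p}$.
On $\Sigma$ we have
\[
|\gamma_1-\gamma_0|\leq C(|u|+|\nabla u|^2),\qquad
|\nabla(\gamma_1-\gamma_0)|\leq C(|u|+|\nabla u|).
\]
By interpolation and Lemma~\ref{lem:u},
\[
\norm k_{H^1(\Omega)}^2\leq C\norm{\gamma_1-\gamma_0}_{H^{1/2}(\Sigma)}^2
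\leq C\norm{\gamma_1-\gamma_0}_{L^2(\Sigma)}
\norm{\gamma_1-\gamma_0}_{H^1(\Sigma)}=o(G).
\]
Since $-\Delta u-\omega=-u$, the third line of \eqref{eq:graph} gives
\[
\cS(g_1)-F=O(|u|+|\nabla u|^2)\,d\sigma-Gf\,dv.
\]
With Lemma~\ref{lem:weak}, it follows that $\cS(g_*)-F$ tends to zero in $Y_p$
and is $o(G^{1/2})$ in $Y_2$. Lemma~\ref{lem:solve} therefore provides
$h\in W^{1,p}_0$ and $z$ such that
\begin{equation}\label{eq:solution}
\cS(g_1+k+h)=F+\beta(z),\qquad\norm h_{W^{1,p}}\to0,\qquad
\norm h_{H^1}^2=o(G).
\end{equation}

To estimate $z$, test \eqref{eq:solution} against the components of $\Phi$,
which converge to those of $x$ in $C^1$. By \eqref{eq:quad} at $g_1$ and
\eqref{eq:Pi}, the left side is
\[
2\int_\Sigma X_1H_1\dd\sigma_1
+\int_\Sigma\ip{\Pi_1}{\gamma_0-\gamma_1}_{\gamma_1}\dd\sigma_1+o(G).
\]
The right side is
\[
2\int_\Sigma X_1(H_0+\omega)\dd\sigma+Gz_0+z+o(G)+o(|z|).
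\]
Thus $z+o(|z|)=Z_*-Gz_0+o(G)$, and so $z=o(G)$. For small $s$ we obtain
\[
\cS(g_*+h)-\cS(\gb)=2\omega\,d\sigma+Gf\,dv+\beta(z)
\geq\tfrac12G(\min f)\,dv.
\]
Since $g_*+h-\gb\to0$ in $W_0^{1,p}$, Lemma~\ref{lem:smooth} completes the
proof.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{bamler}
R.~H.~Bamler,
\emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar
curvature}, Math. Res. Lett. \textbf{23} (2016), 325--337.

\bibitem{bm}
S.~Brendle and F.~C.~Marques,
\emph{Scalar curvature rigidity of geodesic balls in $\Sph^n$},
J. Differential Geom. \textbf{88} (2011), 379--394.

\bibitem{bmn}
S.~Brendle, F.~C.~Marques, and A.~Neves,
\emph{Deformations of the hemisphere that increase scalar curvature},
Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{bg}
P.~Burkhardt-Guim,
\emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing
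Ricci flow}, Geom. Funct. Anal. \textbf{29} (2019), 1703--1772.

\bibitem{bgmass}
P.~Burkhardt-Guim,
\emph{A continuous positive mass theorem for perturbations of Euclidean space},
arXiv:2609.25550 (2026).

\bibitem{ch}
E.~Calabi and P.~Hartman,
\emph{On the smoothness of isometries},
Duke Math. J. \textbf{37} (1970), 741--750.

\bibitem{corvino}
J.~Corvino,
\emph{Scalar curvature deformation and a gluing construction for the Einstein
constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.

\bibitem{cmt}
G.~Cox, P.~Miao, and L.-F.~Tam,
\emph{Remarks on a scalar curvature rigidity theorem of Brendle and Marques},
Asian J. Math. \textbf{17} (2013), 457--470.

\bibitem{ebin}
D.~G.~Ebin,
\emph{The manifold of Riemannian metrics},
Proc. Sympos. Pure Math., vol.~15, Amer. Math. Soc., 1970, 11--40.

\bibitem{galdi}
G.~P.~Galdi,
\emph{An introduction to the mathematical theory of the Navier--Stokes
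equations}, 2nd ed., Springer, New York, 2011.

\bibitem{gw}
L.~Gong and J.~Wei,
\emph{Sharp local scalar-curvature rigidity of spherical caps},
arXiv:2610.29579 (2026).

\bibitem{hangwang}
F.~Hang and X.~Wang,
\emph{Rigidity and non-rigidity results on the sphere},
Comm. Anal. Geom. \textbf{14} (2006), 91--106.

\bibitem{hls}
Y.~Hu, P.~Liu, and Y.~Shi,
\emph{Rigidity of 3D spherical caps via $\mu$-bubbles},
Pacific J. Math. \textbf{323} (2023), 89--114.

\bibitem{jsz}
W.~Jiang, W.~Sheng, and H.~Zhang,
\emph{Weak scalar curvature lower bounds along Ricci flow},
Sci. China Math. \textbf{66} (2023), 1141--1160.

\bibitem{leelefloch}
D.~A.~Lee and P.~G.~LeFloch,
\emph{The positive mass theorem for manifolds with distributional curvature},
Comm. Math. Phys. \textbf{339} (2015), 99--120.

\bibitem{lls}
M.-C.~Lee, F.~Litzinger, and M.~Simon,
\emph{Spaces with distributional scalar curvature bounded from below: optimal
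regularity and positive mass}, arXiv:2606.23272 (2026).

\bibitem{leetam}
M.-C.~Lee and L.-F.~Tam,
\emph{Rigidity of Lipschitz map using harmonic map heat flow},
Amer. J. Math. \textbf{148} (2026), 985--1002.

\bibitem{minoo}
M.~Min-Oo,
\emph{Scalar curvature rigidity of certain symmetric spaces},
CRM Proc. Lecture Notes, vol.~15, Amer. Math. Soc., 1998, 127--136.

\bibitem{qingyuan}
J.~Qing and W.~Yuan,
\emph{On scalar curvature rigidity of vacuum static spaces},
Math. Ann. \textbf{365} (2016), 1257--1277.

\bibitem{simon}
M.~Simon,
\emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci
curvature}, Comm. Anal. Geom. \textbf{10} (2002), 1033--1074.

\bibitem{yuan}
W.~Yuan,
\emph{Brown--York mass and compactly supported conformal deformations of scalar
curvature}, J. Geom. Anal. \textbf{27} (2017), 797--816.

\bibitem{zhangzhao}
Y.~Zhang and B.~Zhao,
\emph{Scalar curvature rigidity of small spherical caps with arbitrary fill-ins},
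arXiv:2610.18413 (2026).

\end{thebibliography}
\end{document}
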